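\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GA}{\textsf{GA}}
\newcommand{\kmc}{\textsc{telephone $k$-multicast}}

\title{A Polylogarithmic Approximation for Telephone $k$-Multicast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a message can reach a given number of terminals in an undirected network. In the telephone model, an informed vertex may call one neighbor per round. The telephone $k$-multicast problem asks for the shortest schedule that carries a message from a root to any $k$ out of $t$ terminals. For $k=t$, polylogarithmic approximations have been known since the nineties. For general $k$, Hathcock, Kortsarz, and Ravi obtained the ratio $\tilde O(t^{1/3})$.

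We give a deterministic polynomial-time $O(\log^3 k)$-approximation. To our knowledge, it is the first polynomial-time algorithm with a polylogarithmic ratio. We also obtain a polylogarithmic bicriteria approximation for finding a tree on $k$ terminals under individual degree bounds and a bound on the radius, with arbitrary edge lengths.

Our starting point is an idea of Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke from online Steiner forest: the vertices overloaded by a greedy algorithm form cuts that every solution has to cross. We build such a chain of cuts for paths of bounded length, and use it to decide which terminals to inform.
\end{abstract}

\section{Introduction}

Spreading a message through a network in few rounds is one of the classical problems of network design. In the \emph{telephone model}, a root $r$ of an undirected graph initially holds the message, and in every round each informed vertex may pass it to one neighbor. The \textsc{telephone multicast} problem asks for the shortest schedule that informs a given set of $t$ terminals. It is NP-hard even if all $n$ vertices are terminals~\cite{SCH81}.

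Ravi (\cite{Ravi94}, FOCS'94) related the problem to the \emph{poise} of a tree, the sum of its maximum degree and its diameter, and obtained the first polylogarithmic approximation. Bar-Noy, Guha, Naor, and Schieber (\cite{BGNS00}, STOC'98) improved the ratio to $O(\log t)$, and Elkin and Kortsarz (\cite{EK06a}, SODA'03) to $O(\log t/\log\log t)$. No ratio of $3-\varepsilon$ is possible unless $\mathrm{P}=\mathrm{NP}$~\cite{EK05}.

In \kmc{} it suffices to inform any $k$ of the $t$ terminals. The algorithms above do not say which $k$ to choose. The choice is delicate, since terminals that are easy to reach one at a time may all lie behind the same few vertices. Kortsarz and Nutov~\cite{KN} name this problem as their motivation for studying low-degree trees on $k$ terminals. Hathcock, Kortsarz, and Ravi (\cite{HKR26}, APPROX'24 and Algorithmica'26) give an $\tilde O(t^{1/3})$-approximation. For directed graphs, and hence also for undirected ones, they give a polylogarithmic ratio with an additive error of $\tilde O(\sqrt k)$. This leaves open whether \kmc{}, like the case $k=t$, has a polylogarithmic approximation in polynomial time.

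In this paper we show that it does, and that the ratio need not depend on $t$ or $n$.

\subsection{Our Contributions}

A \emph{$k$-tree} is a subtree of the input graph that contains $r$ and at least $k$ terminals. Its \emph{radius} is the largest distance from $r$ within the tree. We assume $k\ge2$, as a shortest path solves the case $k=1$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $O(\log^3k)$-approximation for \kmc{} in undirected graphs. The same ratio holds for finding a $k$-tree of minimum poise.
\end{theorem}

The key idea comes from the work of Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke (\cite{DEHLR16}, SODA'16) on online degree-bounded Steiner forest. Their greedy algorithm routes every demand around heavily loaded vertices. For each threshold, the vertices loaded beyond it form a cut that separates the demands which could not be routed around it. These cuts form a chain. A toughness argument then says that a solution of low degree cannot enter many components behind a small cut. They use the chain to certify a lower bound on the optimum. We use such a chain to describe the solutions among which we search.

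To do so we must control lengths as well as degrees. Our greedy algorithm joins terminals by short paths that avoid overloaded vertices. It outputs a cut, together with clusters of small diameter that are far apart once the cut is removed. We then treat the cut as a new set of terminals and repeat. Every subset of a cut is close to twice as many vertices of the previous set. Hence, within $O(\log k)$ repetitions, either we find $k$ terminals outright or the cut becomes empty.

In the latter case we delete the edges at one common distance from the clusters of every level. For a suitable distance, half of the terminals of an optimal tree stay connected to the root. The cuts split the remaining graph into nested regions, and the greedy paths already connect the important vertices of each region with small degree and small diameter. Lengths then need no further attention. What remains is to choose regions subject to the toughness constraints, which we do with a linear program. All levels use the same length scale, so the losses of different levels add up rather than multiply. The details are in Section~\ref{sec:main}.

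Theorem~\ref{thm:main} uses the fact that degree and radius are charged to the same budget. Our second result keeps them apart.

\begin{theorem}\label{thm:bicriteria}
Consider an undirected graph with positive edge lengths, integer degree bounds $b_v\ge1$, and a radius bound $D$. Suppose that some $k$-tree obeys all the bounds. Then a deterministic polynomial-time algorithm finds a $k$-tree of radius $O(\log^3t)\cdot D$ in which every vertex $v$ has degree $O(\log t\log k)\cdot b_v$.
\end{theorem}

We do not claim that these exponents are optimal.

\subsection{Related Degree-Bounded Connectivity Problems}

F\"urer and Raghavachari (\cite{FR94}, SODA'92) find a Steiner tree whose maximum degree is within one of optimal. Duan and Pettie (\cite{DP20}, SODA'17) apply this algorithm recursively to the vertices of high degree, and obtain a \emph{low-degree hierarchy} for connectivity oracles. Our chain of cuts has the same recursive form, and our regions are the analogue of their components. Duan, Gu, and Ren (\cite{DGR21}, SODA'21) build a related hierarchy from tree covers for distance oracles.

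Kortsarz and Nutov~\cite{KN} approximate minimum-degree group Steiner tree in graphs of bounded treewidth. They connect each separator of a recursive decomposition by a subgraph of low degree, and so reduce the problem to a tree. In our algorithm the greedy cuts take the place of these separators. Scaling a degree constraint by the variable of the parent, as our linear program does, also appears in their work. Guo \emph{et al.}~\cite{Guo22} approximate degree-bounded directed Steiner tree in quasi-polynomial time, and Dinitz, Kortsarz, and Li~\cite{DKL23} treat group Steiner tree with costs and degree bounds in graphs of bounded treewidth. These results do not bound the radius.

Two further ingredients of ours are standard: growing a cluster until its next layer is small goes back to Awerbuch~\cite{Awe85}, and cutting at a random distance is familiar from low-diameter decompositions such as Bartal's~\cite{Bar96}.

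\subsection{Related Broadcasting Problems}

In directed graphs, Elkin and Kortsarz~\cite{EK06b} give a multicast schedule of length $O(\log t)\cdot\OPT+O(\sqrt t)$. Kamali and Seyed-Javadi~\cite{KS26} have recently studied the directed problem further. Our arguments rely on the symmetry of distances and do not apply to it. Nikzad and Ravi (\cite{NR14}, ICALP'14) and Iglesias \emph{et al.} (\cite{IRRS18}, LATIN'18) consider multicast with many source--sink pairs. There the vertices to be informed are part of the input.

\subsection{Preliminaries}

Let $G=(V,E)$ be the input graph and $S\subseteq V$ the set of terminals, with $|S|=t$. We write $G-X$ for the graph obtained by deleting the vertices of $X$. Edges have unit length except in Sections~\ref{sec:select} and~\ref{sec:bicriteria}, where lengths are arbitrary and positive. We use the following form of the known relation between schedules and trees~\cite{Ravi94}.

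\begin{lemma}\label{lem:schedule}
If $k$ terminals can be informed in $P$ rounds, then there is a $k$-tree whose radius and maximum degree are at most $P$. Conversely, given a $k$-tree of radius $d$ and maximum degree $\Delta$, we can compute a schedule with at most $d+\Delta\log_2k$ rounds.
\end{lemma}
\begin{proof}
For the first statement, join each informed vertex to one vertex that first called it. A path from $r$ gains at most one edge per round, and so does the degree of a vertex.

For the second, prune the tree to the paths from $r$ to $k$ terminals, so that it has at most $k$ leaves. Every vertex calls its children in non-increasing order of the number of leaves below them. A child that is not called first has at most half of the leaves of its parent. Thus a path from $r$ contains at most $\log_2k$ such children, and each waits at most $\Delta$ rounds after its parent is informed. Every other child waits one round.
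\end{proof}

Apart from linear programming, the only outside result that we need is the following.

\begin{theorem}[Lenstra, Shmoys, and Tardos~\cite{LST90}; Shmoys and Tardos~\cite{ST93}]\label{thm:lst}
Suppose jobs $j$ of sizes $p_j>0$ are assigned fractionally to machines $v$, with $x_{jv}\ge0$ and $\sum_vx_{jv}=1$. In polynomial time one can assign each job $j$ to a machine $a(j)$ with $x_{j,a(j)}>0$, such that every machine $v$ that receives a job satisfies
\[
\sum_{j:\,a(j)=v}p_j\;\le\;\sum_jp_jx_{jv}+\max\{p_j: x_{jv}>0\}.
\]
\end{theorem}

\section{Telephone $k$-Multicast}\label{sec:main}

Fix an integer $P$ such that $G$ has a $k$-tree whose radius and maximum degree are at most $P$. Delete all vertices at distance more than $P$ from $r$, and set
\[
h=\lceil\log_2k\rceil,\qquad \ell=5hP,\qquad \Lambda=5(\ell+1),\qquad R=\lceil\log_{5/4}k\rceil\cdot\ell .
\]

The \emph{greedy algorithm} \GA{} takes a set $U\subseteq V$. It buys paths and maintains a \emph{cut} $X$, which is initially empty. The \emph{load} of a vertex is the number of bought paths that contain it. As soon as its load reaches $\Lambda$, a vertex is \emph{saturated} and joins $X$. A vertex of $U$ is \emph{free} if it is not in $X$ and has not been \emph{claimed}.

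While there is a free vertex $u$, \GA{} claims it as the \emph{center} of a new \emph{cluster} $K=\{u\}$. It then grows $K$ in phases, each consisting of three steps.
\begin{enumerate}
\item If $|K|\ge k$, abort.
\item Set $N=\emptyset$. While $G-X$ contains a path of length at most $\ell$ from $K$ to a free vertex $x$, buy this path, claim $x$, and add $x$ to $N$.
\item If $|N|\ge|K|/4$, add $N$ to $K$ and start the next phase. Otherwise add $N$ to $X$ and \emph{close} $K$. In this case we call $N$ the \emph{rim} of $K$.
\end{enumerate}
A vertex stays in its cluster even if it becomes saturated. No vertex is claimed twice, so clusters are disjoint and \GA{} runs in polynomial time.

Let $U_0=S$. For $i=0,\dots,h-1$ we run \GA{} on $U_i$, starting from zero loads and an empty cut, and stopping altogether if a run aborts. Let $\mathcal K_i$ be the family of clusters of this run, and let $U_{i+1}$ be its final cut. The \emph{backbone} $H$ is the graph on $V$ formed by the paths bought in all runs.

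\subsection{Analysis}\label{sec:analysis}

We first show that the cut separates the clusters, and then that it is small compared to the clusters around it. These two facts are our counterparts of Lemmas~2.1 and~2.2 of~\cite{DEHLR16}.

\begin{lemma}\label{lem:separate}
Suppose a run on $U$ ends with cut $X$ and does not abort. Then every vertex of $U\setminus X$ lies in a cluster. Two such vertices from different clusters are at distance more than $\ell$ in $G-X$.
\end{lemma}
\begin{proof}
At the end no vertex is free, and every claimed vertex is in a cluster or in a rim. Rims are contained in $X$, which proves the first statement.

Let $u\in K\setminus X$ and $u'\in K'\setminus X$, where $K$ was closed before $K'$ was started. Then $u'$ was free at the end of the last phase of $K$. The cut only grows. Hence a path of length at most $\ell$ from $u$ to $u'$ in $G-X$ was available at that time, and Step~2 would not have ended.
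\end{proof}

We say that a cluster $K$ \emph{touches} the vertices of the paths bought while $K$ was grown, including its last phase.

\begin{lemma}\label{lem:radius}
The maximum degree of $H$ is at most $2h\Lambda$. Every vertex that belongs to a cluster $K$, or is touched by $K$, is within distance $R$ of the center of $K$ in $H$.
\end{lemma}
\begin{proof}
Bought paths avoid saturated vertices, so in each run every load is at most $\Lambda$. A path adds at most two to a degree, which gives the first statement.

At the start of its $j$-th phase, $K$ has at least $(5/4)^{j-1}$ vertices. Thus at most $\lceil\log_{5/4}k\rceil$ phases get past Step~1. By induction, the paths of phase $j$ stay within distance $j\ell$ of the center.
\end{proof}

\begin{lemma}\label{lem:expand}
Suppose the run on $U_i$ does not abort. For every $Y\subseteq U_{i+1}$ there is a set $Y'\subseteq U_i$ with $|Y'|\ge2|Y|$, each vertex of which is within distance $2R$ of $Y$ in $H$.
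\end{lemma}
\begin{proof}
Let $Y'$ be the union of the clusters of $\mathcal K_i$ that touch a vertex of $Y$. The distance bound follows from Lemma~\ref{lem:radius}. Every vertex of $Y$ is in a rim or is saturated, and we count the two kinds separately.

A cluster $K$ touches its whole rim, and the rim has fewer than $|K|/4$ vertices. So $Y$ contains at most $|Y'|/4$ rim vertices.

A cluster $K$ buys one path for each claimed vertex other than its center, hence fewer than $5|K|/4$ paths. Each path has at most $\ell+1$ vertices. A saturated vertex of $Y$ lies on $\Lambda$ paths, all of which were bought by clusters contained in $Y'$. So the number of saturated vertices in $Y$ is at most
\[
\frac{(5|Y'|/4)(\ell+1)}{\Lambda}=\frac{|Y'|}{4}.
\]
Together, $|Y|\le|Y'|/2$.
\end{proof}

The next definition records what the rest of the algorithm needs.

\begin{definition}\label{def:hierarchy}
An \emph{$(h,\ell,R)$-hierarchy} consists of a subgraph $H$ of $G$, vertex sets $U_0=S,U_1,\dots,U_h=\emptyset$, and for each $i<h$ a family $\mathcal K_i$ of disjoint subsets of $U_i$, called clusters, such that:
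\begin{enumerate}[label=\textup{(H\arabic*)}]
\item every vertex of $U_i\setminus U_{i+1}$ lies in a cluster of $\mathcal K_i$;
\item two vertices of $U_i\setminus U_{i+1}$ from different clusters of $\mathcal K_i$ are at distance more than $\ell$ in $G-U_{i+1}$;
\item two vertices of the same cluster are at distance at most $2R$ in $H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dichotomy}
Either the runs of \GA{} produce an $(h,\ell,R)$-hierarchy, or we can compute a $k$-tree of radius at most $P+(2h+1)R$ and maximum degree at most $2h\Lambda+2$.
\end{lemma}
\begin{proof}
If no run aborts and $U_h=\emptyset$, then Lemmas~\ref{lem:separate} and~\ref{lem:radius} give (H1)--(H3).

Otherwise there are an index $i\le h$, a set $Y\subseteq U_i$ with $2^i|Y|\ge k$, and a vertex $u$ that is within distance $R$ in $H$ of all vertices of $Y$. Indeed, if the run on $U_i$ aborts, take its last cluster and the center of that cluster. If no run aborts, take $i=h$ and $Y=\{u\}$ for any $u\in U_h$.

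The runs on $U_0,\dots,U_{i-1}$ did not abort. Applying Lemma~\ref{lem:expand} $i$ times yields at least $k$ vertices of $U_0=S$ within distance $(2h+1)R$ of $u$ in $H$. Add to $H$ a shortest path from $r$ to $u$, which has length at most $P$. In the resulting graph, take the shortest paths from $r$ to these terminals along a shortest-path tree.
\end{proof}

\subsection{Selecting the Terminals}\label{sec:select}

We now show how to find a good $k$-tree once a hierarchy is given. We allow general lengths and degree bounds, since Section~\ref{sec:bicriteria} uses the same statement.

\begin{lemma}\label{lem:select}
Let all edge lengths be at most $D$, and let $b_v\ge1$ be integers. Suppose there is a $k$-tree $T^*$ of radius at most $D$ with $\deg_{T^*}(v)\le b_v$ for all $v$. Given an $(h,\ell,R)$-hierarchy with $\ell=5hD$, we can compute in polynomial time a $k$-tree of radius at most $h(2R+\ell)$ in which every vertex $v$ has degree at most
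\[
\deg_H(v)+(\lfloor\log_2k\rfloor+1)(hb_v+2h+1).
\]
\end{lemma}

The sets $U_i$ need not be nested, so we first turn them into a chain. Let
\[
\Gamma_i=\{r\}\cup U_i\cup\dots\cup U_h\quad(0\le i\le h),\qquad \Gamma_{h+1}=\emptyset .
\]
The vertices of $\Gamma_i\setminus\Gamma_{i+1}$ have \emph{level} $i$. Every terminal has a level, and $r$ is the only vertex of level $h$. A vertex of level $i<h$ belongs to $U_i\setminus U_{i+1}$, and hence to exactly one cluster of $\mathcal K_i$.

For $i<h$ let $G_i=G-\Gamma_{i+1}$. For a vertex $x$ of $G_i$, let $d_i(x)$ be its distance in $G_i$ to the nearest vertex of level $i$, or $\infty$ if it can reach none. Consider a threshold $\theta\in[0,2hD)$. An edge $xx'$ is \emph{deleted at $\theta$} if, for some $i<h$, it is an edge of $G_i$ and $d_i(x)\le\theta<d_i(x')$. Let $G^\theta$ be the component of $r$ after removing these edges from $G$. Let $T^\theta$ be the component of $r$ after removing them from $T^*$, so that $T^\theta\subseteq G^\theta$.

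\begin{lemma}\label{lem:survive}
For every set $Z$ of vertices of $T^*$ there is a threshold $\theta$ such that $T^\theta$ contains at least half of $Z$. We may take $\theta$ to be $0$ or one of the values $d_i(x)$.
\end{lemma}
\begin{proof}
For an edge $xx'$ of $G_i$, the values $d_i(x)$ and $d_i(x')$ are both infinite or differ by at most the length of the edge. Summing over $i$, the thresholds at which an edge is deleted have measure at most $h$ times its length. The path in $T^*$ from $r$ to a vertex of $Z$ has length at most $D$. It therefore loses an edge only for a set of thresholds of measure at most $hD$, which is half of the range. Averaging over $\theta$ gives the first statement. The set of deleted edges does not change if we lower $\theta$ to the nearest listed value.
\end{proof}

Fix $\theta$. A \emph{region of level $i$} is a component of $G^\theta-\Gamma_{i+1}$ that contains a vertex of level $i$. Its \emph{core} is the set of its vertices of level $i$. The only region of level $h$ is $G^\theta$ itself. We denote it by $C_r$, and its core is $\{r\}$. A vertex $v$ of $G^\theta$ that has a level lies in the core of exactly one region, denoted by $\home(v)$.

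The \emph{ports} of a region $C\ne C_r$ are the vertices outside $C$ that have a neighbor in $C$ in the graph $G^\theta$. They form a nonempty set $\partial C$. If $C$ has level $i$, then $\partial C\subseteq\Gamma_{i+1}$. Thus a port $v$ has some level $j>i$, and $C\cup\{v\}$ is connected in $G^\theta-\Gamma_{j+1}$. This shows that
\begin{equation}\label{eq:nested}
\home(v)\text{ contains }C\text{ and has a higher level, for every }v\in\partial C .
\end{equation}

For $K\in\mathcal K_i$, let $B(K)$ be the set of vertices within distance $\theta$ in $G_i$ of a level-$i$ vertex of $K$.

\begin{lemma}\label{lem:ball}
The sets $B(K)$, $K\in\mathcal K_i$, are disjoint. For every region $C$ of level $i<h$ there is a cluster $K(C)\in\mathcal K_i$ with $C\subseteq B(K(C))$ and $\core(C)\subseteq K(C)$.
\end{lemma}
\begin{proof}
Suppose two of these sets intersect, or are joined by an edge of $G_i$. Then two level-$i$ vertices from different clusters are at distance at most $2\theta+D\le\ell$ in $G_i$. As $G_i\subseteq G-U_{i+1}$, this contradicts (H2).

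The region $C$ contains a vertex of level $i$. Let $K$ be the cluster of this vertex. Consider an edge $xx'$ of $C$ with $x\in B(K)$. The edge was not deleted, so $d_i(x')\le\theta$. Hence $x'$ lies in one of the sets, and by the previous paragraph this set is $B(K)$. Since $C$ is connected, $C\subseteq B(K)$. Finally, a vertex of level $i$ lies in the set of its own cluster, so $\core(C)\subseteq K$.
\end{proof}

By Lemma~\ref{lem:ball} and (H3), one short path from a port reaches the whole core of a region, with the help of the backbone. The remaining concern is how many regions use the same port. A \emph{selection} is a family of regions that contains $C_r$, together with a port $a(C)\in\partial C$ for each other member $C$. We require that $\home(a(C))$ is also a member, and that each vertex $v$ is the chosen port of at most $hb_v+1$ members.

\begin{lemma}\label{lem:connect}
Given a selection, we can add edges to $H$ such that all cores of its members are within distance $h(2R+\ell)$ of $r$. The degree of each vertex $v$ grows by at most $hb_v+2h+1$.
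\end{lemma}
\begin{proof}
Let $K\in\mathcal K_i$ be a cluster such that $K=K(C)$ for some member $C$ of level $i$. Choose just one such member. The \emph{connector} of $K$ starts at $a(C)$, takes an edge into $C$, and follows a shortest path in $G_i$ to the level-$i$ vertices of $K$. By Lemma~\ref{lem:ball} its length is at most $D+\theta\le\ell$, and all its vertices except the first lie in $B(K)$. We add all connectors to $H$.

A vertex $v$ is the first vertex of at most $hb_v+1$ connectors. The sets $B(K)$ of one level are disjoint, so $v$ is a later vertex of at most one connector per level. This gives the degree bound.

We show by downward induction on $i$ that every cluster of $\mathcal K_i$ with a connector lies within distance $(h-i)(2R+\ell)$ of $r$. By~\eqref{eq:nested}, its connector starts in the core of a member of higher level. This starting vertex is $r$, or it lies in a cluster of higher level that has a connector. In both cases it is within distance $(h-i-1)(2R+\ell)$ of $r$. The connector adds at most $\ell$, and (H3) adds at most $2R$. As $\core(C)\subseteq K(C)$ for every member $C\ne C_r$, the lemma follows.
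\end{proof}

It remains to find a good selection. Let $W\subseteq S$ be a set of terminals that we still wish to reach, and let $\omega(C)=|W\cap\core(C)|$. In the following program, $y(C)=1$ means that a tree enters $C$, and $z(C,v)=1$ means that it does so from the port $v$.
\begin{align}
\text{maximize}\quad&\sum_C\omega(C)\,y(C)\tag{$\mathbb P$}\label{lp}\\
\forall C\ne C_r\quad&\sum_{v\in\partial C}z(C,v)=y(C)\label{lp:assign}\\
\forall C\ne C_r,\ v\in\partial C\quad&y(C)\le y(\home(v))\label{lp:mono}\\
\forall\text{ ports }v\quad&\sum_{C:\,v\in\partial C}z(C,v)\le hb_v\cdot y(\home(v))\label{lp:tough}\\
&y(C_r)=1,\qquad y,z\ge0.\notag
\end{align}
The program has polynomial size. It is bounded, since \eqref{eq:nested} and \eqref{lp:mono} imply $y\le1$. Constraint~\eqref{lp:tough} is the toughness bound, summed over the chain: behind each of the $h$ cuts, a vertex of degree $b_v$ leads into at most $b_v$ components.

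\begin{lemma}\label{lem:valid}
The optimum of \eqref{lp} is at least $|W\cap V(T^\theta)|$.
\end{lemma}
\begin{proof}
Set $y(C)=1$ if $T^\theta$ meets $C$, and $y(C)=0$ otherwise. Then \eqref{lp:mono} follows from \eqref{eq:nested}. A region $C\ne C_r$ does not contain $r$. So if $T^\theta$ meets $C$, it has an edge $xv$ with $x\in C$ and $v\in\partial C$. Choose one such edge and set $z(C,v)=1$. All other $z$-values are zero, and \eqref{lp:assign} holds.

If $v$ is not in $T^\theta$, the left side of \eqref{lp:tough} is zero. Otherwise $y(\home(v))=1$, and $v$ has at most $b_v$ neighbors $x$ in $T^\theta$. Each of them lies in at most one region of each level below $h$, which proves \eqref{lp:tough}. Finally, every $x\in W\cap V(T^\theta)$ is counted in $\omega(\home(x))$, and $y(\home(x))=1$.
\end{proof}

\begin{lemma}\label{lem:round}
Given a feasible solution of \eqref{lp}, we can compute in polynomial time a selection whose cores contain at least $\sum_C\omega(C)y(C)$ vertices of $W$.
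\end{lemma}
\begin{proof}
Discard the regions with $y(C)=0$. View each remaining region $C\ne C_r$ as a job of size $y(C)$, of which the fraction $z(C,v)/y(C)$ is assigned to machine $v$. Theorem~\ref{thm:lst} gives ports $a(C)\in\partial C$. Writing $c_v=hb_v+1$, constraints \eqref{lp:mono} and \eqref{lp:tough} yield
\begin{equation}\label{eq:load}
\sum_{C:\,a(C)=v}y(C)\le c_v\cdot y(\home(v)).
\end{equation}
Declare $\home(a(C))$ to be the parent of $C$. The parent was not discarded, by \eqref{lp:mono}, and it has a higher level. Hence the remaining regions form a tree rooted at $C_r$.

We process this tree from the leaves upward. For a region $A$ and each $v\in\core(A)$, consider the children $C$ with $a(C)=v$. \emph{Keep} the $c_v$ of them with the largest $\val(C)$, or all of them if there are fewer. Define $\val(A)$ as $\omega(A)$ plus the sum of $\val(C)$ over all kept children of $A$. The regions that can be reached from $C_r$ through kept children form a selection. Cores are disjoint, so the cores of this selection contain exactly $\val(C_r)$ vertices of $W$.

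For a fixed $v\in\core(A)$, the numbers $y(C)/y(A)$ with $a(C)=v$ lie in $[0,1]$ by \eqref{lp:mono}. They sum to at most the integer $c_v$ by \eqref{eq:load}. Therefore $\sum_{C:\,a(C)=v}\val(C)\,y(C)/y(A)$ is at most the total value of the children kept at $v$. Summing over $v$ gives
\[
y(A)\val(A)\;\ge\;y(A)\,\omega(A)+\sum_{C\text{ child of }A}y(C)\val(C).
\]
By induction, $y(A)\val(A)$ is at least the sum of $\omega(C)y(C)$ over the subtree of $A$. Taking $A=C_r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
We work in iterations. A terminal is \emph{covered} if it lies in a core of a selection from an earlier iteration. Suppose $k-m$ terminals are covered, where $m\ge1$, and let $W$ be the set of all other terminals. For each threshold listed in Lemma~\ref{lem:survive} we solve \eqref{lp} and apply Lemma~\ref{lem:round}. We take the selection that covers the most vertices of $W$, and add its edges according to Lemma~\ref{lem:connect}.

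The tree $T^*$ contains at least $m$ vertices of $W$. By Lemmas~\ref{lem:survive}, \ref{lem:valid}, and~\ref{lem:round}, the iteration covers at least $m/2$ new terminals. Thus at least $k$ terminals are covered after at most $\lfloor\log_2k\rfloor+1$ iterations. All iterations share the backbone $H$, so by Lemma~\ref{lem:connect} the degrees are as claimed, and every covered terminal is within distance $h(2R+\ell)$ of $r$. We output a shortest-path tree from $r$ to the covered terminals in the resulting graph.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be as at the beginning of Section~\ref{sec:main}. Our parameters satisfy $h=O(\log k)$, $\ell,\Lambda=O(P\log k)$, and $R=O(P\log^2k)$. By Lemma~\ref{lem:dichotomy} we obtain a $k$-tree or a hierarchy. In the second case we apply Lemma~\ref{lem:select} with $D=P$ and $b_v=P$, and bound $\deg_H(v)$ by Lemma~\ref{lem:radius}. In both cases we get a $k$-tree with
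\[
\text{radius }O(hR)=O(P\log^3k)\quad\text{and}\quad\text{maximum degree }O(h\Lambda+h^2P)=O(P\log^2k).
\]
Lemma~\ref{lem:schedule} turns this tree into a schedule with $O(P\log^3k)$ rounds.

The algorithm tries every $P\in\{1,\dots,2n\}$. It discards the values for which no $k$-tree is found within the stated number of iterations, and returns the best result. The optimal number of rounds is less than $n$, and it is a valid choice of $P$ by Lemma~\ref{lem:schedule}. The minimum poise of a $k$-tree is less than $2n$ and is a valid choice as well. Both statements of the theorem follow.
\end{proof}

\section{Separate Bounds on Degree and Radius}\label{sec:bicriteria}

The saturation threshold of \GA{} grows with $\ell$, because two bought paths may cross many times. To prove Theorem~\ref{thm:bicriteria} we let each cluster grow a tree, and pay only where a new path leaves this tree. This follows the use of extension edges in~\cite{DEHLR16}.

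The modified algorithm takes a set $U$ with $|U|\le t$ and a length $\ell$. It uses the cut $X$, free vertices, and centers as before, but it has no loads and never aborts. Along with the current cluster $K$ it maintains a tree $F$, which initially consists of the center. Let $F_0$ denote this tree at the start of the current phase. A phase consists of two steps.
\begin{enumerate}
\item Set $N=\emptyset$. While some free vertex $x$ is within distance $\ell$ of $V(F_0)\setminus X$ in $G-X$, claim $x$ and add it to $N$. Take a shortest path from $V(F_0)\setminus X$ to $x$ in $G-X$. Let $p$ be its last vertex in $F$, and append to $F$ the part from $p$ to $x$, which may be empty. If $p$ now has degree $7$ in $F$, add $p$ to $X$.
\item If $|N|\ge|K|/4$, add $N$ to $K$ and start the next phase. Otherwise add $N$ to $X$, close $K$, and \emph{retain} the tree $F_0$. The edges appended in this last phase are discarded.
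\end{enumerate}

\begin{lemma}\label{lem:trees}
The modified algorithm satisfies the conclusions of Lemma~\ref{lem:separate}, and its final cut has size at most $|U|/2$. The retained trees are vertex-disjoint and have maximum degree at most $7$. Each contains its cluster and has radius at most $\ell\log_{5/4}t$ around its center.
\end{lemma}
\begin{proof}
When $K$ is closed, its retained tree $F_0$ contains $K$, and no path of length at most $\ell$ in $G-X$ leads from $F_0$ to a free vertex. This stays true afterwards, since $X$ only grows and the set of free vertices only shrinks. The conclusions of Lemma~\ref{lem:separate} follow as before. Moreover, every vertex of a later tree lay, when it was added, on a path of length at most $\ell$ in $G-X$ to a free vertex. For a center this path is trivial. Hence no such vertex is in $F_0$, and the retained trees are disjoint.

A vertex enters $F$ with degree at most two, and nothing is appended at a vertex of $X$. So degrees never exceed $7$, and a vertex of degree $7$ has served as $p$ at least five times. When $K$ is closed, fewer than $5|K|/4$ vertices have been claimed for it. Thus fewer than $|K|/4$ vertices reached degree $7$ in $F$, and fewer than $|K|/4$ vertices are in the last set $N$. Summing over the disjoint clusters gives $|X|\le|U|/2$.

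To bound the radius, consider one phase. Let $\sigma(v)$ be the distance in $F$ from $v$ to $F_0$, and let $\delta(v)$ be the current distance in $G-X$ from $V(F_0)\setminus X$ to $v$. We claim that $\sigma(v)\le\delta(v)$ for all $v\in V(F)\setminus X$. This holds at the start of the phase. It is preserved when $X$ grows, as $\delta$ can only increase. A newly appended vertex $v$ comes after $p$ on a shortest path, so
\[
\sigma(v)=\sigma(p)+\delta(v)-\delta(p)\le\delta(v)\le\ell .
\]
This proves the claim, and shows that a phase increases the radius by at most $\ell$. Every phase except the last multiplies $|K|$ by at least $5/4$, so there are at most $\log_{5/4}t$ such phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Delete all edges longer than $D$. Set $h=\lfloor\log_2t\rfloor+1$, $\ell=5hD$, and $R=\ell\log_{5/4}t$. Starting from $U_0=S$, run the modified algorithm $h$ times, each time on the cut of the previous run. Let $H$ be the union of all retained trees. By Lemma~\ref{lem:trees} we have $|U_i|\le t/2^i$, so $U_h=\emptyset$. The same lemma shows that we obtain an $(h,\ell,R)$-hierarchy in which $H$ has maximum degree at most $7h$.

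Lemma~\ref{lem:select} now gives a $k$-tree of radius $h(2R+\ell)=O(\log^3t)\cdot D$. In this tree each vertex $v$ has degree at most
\[
7h+(\lfloor\log_2k\rfloor+1)(hb_v+2h+1)=O(\log t\log k)\cdot b_v .\qedhere
\]
\end{proof}

\end{document}
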